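# A short proof of the Galois correspondence for differentially simple rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maurischat proved a Galois correspondence between intermediate Picard–Vessiot rings and closed normal subgroup schemes. It holds over any simple iterative differential ring, in any characteristic. We give an elementary proof, together with proofs of his existence and representability theorems. We use no quotients of group schemes, descent, Tannakian duality, Wronskians or dimension theory. The theorem on quotient groups is replaced by a fact of linear algebra: commuting matrices with a common eigenvector have a common left eigenvector with the same eigenvalues.

## 1. The theorem

### Definitions

Rings are commutative with 1. An *ID-ring* is a ring $A$ with additive operators $\theta^{(n)}$, $n\ge0$, such that
$$\theta^{(0)}=\mathrm{id},\qquad \theta^{(i)}\theta^{(j)}=\binom{i+j}{i}\theta^{(i+j)},\qquad \theta^{(n)}(ab)=\sum_{i+j=n}\theta^{(i)}(a)\,\theta^{(j)}(b).$$
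On a $\mathbb Q$-algebra this amounts to a derivation $\partial$, with $\theta^{(n)}=\partial^n/n!$. A nonzero ID-ring $A$ is *ID-simple* if its only ideals stable under all $\theta^{(n)}$ are $0$ and $A$.

An *ID-module* is an $A$-module $X$ with operators obeying the same rules, the last one for $a\in A$ and $b\in X$. We call it *finite* if it is finitely generated over $A$. Its *constants* $X^\theta$ are the elements killed by all $\theta^{(n)}$ with $n\geq1$. It is *trivial* if it has a basis of constants. An *ID-map* is a homomorphism commuting with all $\theta^{(n)}$.

Tensor products are ID-modules by the Leibniz rule. The dual $X^\vee$ is an ID-module by $\theta^{(n)}f=\sum_{i+j=n}(-1)^j\theta^{(i)}\circ f\circ\theta^{(j)}$, and the evaluation pairing $\langle\ ,\ \rangle$ obeys the Leibniz rule.

Fix an ID-simple ring $S$ and put $C=S^\theta$. This is a field, because a nonzero constant generates an ID-ideal and the inverse of a constant is constant. Unadorned tensor products are over $S$. The letter $D$ denotes an arbitrary $C$-algebra, all of whose elements are declared constant. We write $X_D=X\otimes_CD$, so that $(X_D)^\theta=(X^\theta)_D$.

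A *solution ring* for a finite ID-module $M$ over $S$ is an ID-simple extension $E\supseteq S$ such that $E^\theta=C$ and $E\otimes M$ is trivial. A *Picard–Vessiot ring* (PV ring) for $M$ is a solution ring with no proper $S$-subalgebra that is a solution ring. This agrees with [M1, Def. 5.1], since ID-ring maps between solution rings are injective.

For a PV ring $R$ and an ID-subring $S\subseteq T\subseteq R$, let $\operatorname{Gal}(R/T)(D)$ be the group of ID-automorphisms of the $T_D$-algebra $R_D$. For a subgroup functor $N$ of $\operatorname{Gal}(R/S)$, let $R^N$ be the set of $r\in R$ such that $r\otimes 1$ is fixed by $N(D)$ for every $D$.

**Theorem** (Maurischat [M1, Thm. 5.7, Cor. 6.4, Thm. 6.12]).

**(A)** *If $S$ has a maximal ideal $\mathfrak m$ such that $C\to S/\mathfrak m$ is bijective, then every finite ID-module over $S$ has a PV ring.*

*Now let $S$ be any ID-simple ring, let $R$ be a PV ring over $S$, and put $G=\operatorname{Gal}(R/S)$.*

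**(B)** *$G$ is an affine group scheme of finite type over $C$. Its coordinate ring is $H=(R\otimes R)^\theta$, and $R\otimes_CH\cong R\otimes R$.*

**(C)** *The maps $T\mapsto\operatorname{Gal}(R/T)$ and $N\mapsto R^N$ are inverse bijections between the intermediate rings $S\subseteq T\subseteq R$ that are PV rings over $S$ and the closed normal subgroup schemes of $G$.*

The ring $S$ need not be Noetherian, the modules need not be free, $C$ need not be perfect, and $G$ and $N$ need not be reduced.

### Previous proofs

The original proof [M1] shows that the ring generated by solutions is ID-simple by a transcendence degree argument for free modules, followed by patching. For (C), it imports the theorem that $G/N$ is an affine group scheme [DG, III, §3]. It then shows that $\operatorname{Spec}R^N$ is a torsor under $G/N$, and recovers an ID-module from this torsor using Wronskians.

Maurischat's later categorical proof [M2] uses Takeuchi's correspondence between normal Hopf ideals and Hopf subalgebras [T1], which is another form of the quotient theorem. One can also deduce (C) from the quotient theorem and the Tannakian equivalences of André [A1, A2] and Nagy–Szamuely [NS]. Hopf-algebraic treatments over fields and Artinian rings are due to Takeuchi [T2] and Amano–Masuoka [AM].

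### What is new

The statement is Maurischat's. Our contribution is the proof, which makes three simplifications.

1. **No quotient group is needed.** We only need $N$ to be the stabilizer of finitely many functions on $G$. This fact is known, and it is the central step in the usual construction of $G/N$ (see [W, Ch. 16]). Lemma 6 proves it by one argument for all fields and all $N$, without extension of scalars or Frobenius. I have not seen its Steps 2 and 3 in the literature.
2. **No criterion for recognizing PV rings is needed.** We construct a PV ring $T$ with $\operatorname{Gal}(R/T)=N$ directly. The equality $R^N=T$ is then automatic.
3. **ID-simplicity follows from the multiplication map** $T\otimes T\to T$, for free and non-free modules alike (Proposition 3).

Several ingredients are borrowed. Lemma 1 is the classical shortest-relation argument. The Taylor map is classical and is used for rings in [M1, Thm. 3.4]. The generators in Proposition 3 are those of [A2, §2.4]. The description of $G$ through $(R\otimes R)^\theta$ follows [T2]. Step 1 of Lemma 6 is Chevalley's, and passing to a conjugation representation is classical [Hu, §11.5]. All the statements we need from these sources are proved below.

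Besides elementary facts on flat modules and Hilbert's basis theorem, we use two standard results.

* *Nakayama's lemma.* If $Z$ is a finitely generated module and $\mathfrak a$ is an ideal with $\mathfrak aZ=Z$, then some element of $1+\mathfrak a$ kills $Z$.
* *Local finiteness.* Finitely many functions on an affine group scheme over a field lie in a finite-dimensional subspace stable under right translation [W, §3.3].

## 2. Two lemmas on ID-modules

**Lemma 1.** *Let $A$ be ID-simple with constants $C$. Let $X$ be an ID-module spanned over $A$ by a $C$-subspace $V\subseteq X^\theta$. Then $X\cong A\otimes_CV$, and every ID-submodule of $X$ is spanned by a subspace of $V$.*

*Proof.* First let $Y$ be an ID-submodule of $A\otimes_CV$. We show that $Y\cap V$ spans $Y$. After dividing by $A\otimes_C(Y\cap V)$, we may assume $Y\cap V=0$, and must show $Y=0$.

Otherwise, fix a basis $(v_i)$ of $V$ and choose $0\ne y=\sum a_iv_i\in Y$ of minimal support, say with $a_1\neq0$. The $v_1$-coefficients of those elements of $Y$ whose support lies in that of $y$ form a nonzero ID-ideal. So we may take $a_1=1$. For $n\ge1$, the element $\theta^{(n)}y$ has smaller support and hence vanishes. Thus $y\in Y\cap V$, a contradiction.

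The kernel of the surjection $A\otimes_CV\to X$ meets $V$ in $0$, so it is zero. ∎

**Lemma 2.** *Let $M$ be a finite ID-module over $S$. Then $M$ is projective. Under the hypothesis of (A), $C[[t]]$ is a solution ring for $M$.*

*Proof.* Let $\mathfrak m$ be any maximal ideal of $S$, and put $k=S/\mathfrak m$. On power series, set $\theta^{(n)}\sum c_jt^j=\sum\binom jn c_jt^{j-n}$. The constant term of $\theta^{(n)}f$ is the $n$-th coefficient of $f$, so $k[[t]]$ is ID-simple with constants $k$. The Taylor maps
$$\tau:S\to k[[t]],\qquad \tau:M\to(M/\mathfrak mM)[[t]],\qquad \tau(y)=\sum_n\overline{\theta^{(n)}y}\;t^n,$$
commute with all $\theta^{(n)}$ and satisfy $\tau(sy)=\tau(s)\tau(y)$. The first is injective because $S$ is ID-simple.

Lift a basis of $M/\mathfrak mM$ to $b_1,\dots,b_r\in M$. The $\tau(b_i)$ form a $k[[t]]$-basis of $(M/\mathfrak mM)[[t]]$, since they form a basis modulo $t$. Hence the $b_i$ are independent over $S$, and span a free submodule $F$. Nakayama's lemma for $M/F$ gives $s\in1+\mathfrak m$ with $sM\subseteq F$.

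The elements $a\in S$ for which $a\cdot\mathrm{id}_M$ factors through a free module of finite rank form an ideal. We have just seen that it lies in no maximal ideal. So it contains $1$, and $M$ is projective.

Since $\tau(s)$ is a unit, the $1\otimes b_i$ generate $k[[t]]\otimes M$. The ID-map $k[[t]]\otimes M\to(M/\mathfrak mM)[[t]]$ sends them to a basis, so it is an isomorphism. Its target is trivial. For $k=C$ this is the second assertion. ∎

Call an ID-module over $S$ *locally finite* if it is a sum of finite ID-submodules. This property passes to quotients. Lemma 2 has two consequences.

* Locally finite ID-modules are flat, being directed unions of projective modules.
* An ID-submodule of a finite ID-module is finite. Indeed, the quotient is projective, so the submodule is a direct summand.

## 3. The PV ring inside a solution ring

Let $E$ be a solution ring for $M$, and let $e_1,\dots,e_r$ be a basis of constants of $E\otimes M$. The dual basis $e_1^*,\dots,e_r^*$ of $E\otimes M^\vee$ also consists of constants. Put
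$$T_M=S\big[\,\langle e_i^*,m\rangle,\ \langle f,e_i\rangle\ :\ m\in M,\ f\in M^\vee,\ 1\le i\le r\,\big]\subseteq E .$$
Since $M$ is projective, there are finitely many $m_j\in M$ and $f_j\in M^\vee$ with $m=\sum_jf_j(m)m_j$ for all $m$. Therefore
$$e_i=\sum_j\langle f_j,e_i\rangle\otimes m_j,\qquad 1\otimes m=\sum_i\langle e_i^*,m\rangle\,e_i. \tag{1}$$

**Proposition 3.** *The ring $T=T_M$ is the unique PV ring for $M$ inside $E$. It is finitely generated as an $S$-algebra and locally finite as an ID-module. Moreover, $T\otimes T$ is spanned by constants over $T\otimes1$.*

*Proof.* For any $S$-subalgebra $A\subseteq E$, flatness gives $A\otimes M\subseteq E\otimes M$. We have
$$(e_i)\text{ is an $A$-basis of }A\otimes M\iff T\subseteq A. \tag{2}$$
The forward implication follows from the definition of $T$, and the reverse one from (1).

The maps $m\mapsto\langle e_i^*,m\rangle$ and $f\mapsto\langle f,e_i\rangle$ are ID-maps. So $T$ is the $S$-algebra generated by the image of an ID-map $P\to E$, where $P=(M\oplus M^\vee)^r$. Thus $T$ is a finitely generated algebra and an ID-subring. As an ID-module it is a quotient of $\bigoplus_{n\ge0}P^{\otimes n}$, so it is locally finite.

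By (2), $T\otimes M$ is trivial. Hence so are its dual and all the $T\otimes P^{\otimes n}$. It follows that $T\otimes T$ is spanned by constants over $T\otimes 1$.

We now prove that $T$ is ID-simple. Let $I\subsetneq T$ be an ID-ideal. Both $T$ and $T/I$ are flat, so the horizontal maps in the following square are injective:
$$\begin{array}{ccc}T\otimes T&\hookrightarrow&E\otimes T\\ \downarrow&&\downarrow\\ T\otimes(T/I)&\hookrightarrow&E\otimes(T/I).\end{array}$$
The module $E\otimes T$ is spanned over $E$ by $(T\otimes T)^\theta$. By Lemma 1, the kernel $Y$ of the right vertical map is spanned by a subspace $W\subseteq(T\otimes T)^\theta$. The square shows that $W$ is killed by the left vertical map, so it lies in the image of $T\otimes I$.

Multiplication $\mu:E\otimes T\to E$ is an $E$-linear ID-map, so $\mu(W)\subseteq I\cap C=0$. Hence $\mu(Y)=0$. But $1\otimes a\in Y$ for every $a\in I$, and $\mu(1\otimes a)=a$. Thus $I=0$, and $T$ is a solution ring.

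Finally, let $A\subseteq E$ be any solution ring for $M$. A basis of constants of $A\otimes M$ is also one of $E\otimes M$, so it differs from $(e_i)$ by a matrix in $\mathrm{GL}_r(C)$. By (2), $T\subseteq A$. So $T$ is the smallest solution ring in $E$, and hence the unique PV ring in $E$. ∎

**Proof of (A).** Apply Proposition 3 to the solution ring $C[[t]]$ of Lemma 2. ∎

## 4. The Galois group

From now on, $R$ is a PV ring for $M$, $G=\operatorname{Gal}(R/S)$ and $H=(R\otimes R)^\theta$. Proposition 3 with $E=R$ gives $R=T_M$. In particular $R$ is locally finite, so $R$ and the module $R/S$ are flat.

**Proof of (B).** Proposition 3 and Lemma 1 give
$$R\otimes R=R\otimes_CH, \tag{3}$$
where $R$ acts on the first factor. The left side is a finitely generated $R$-algebra, so $H$ is a finitely generated $C$-algebra.

An ID-endomorphism $x$ of the $S_D$-algebra $R_D$ is the same as an ID-map of $S$-algebras $R\to R_D$. This is the same as an ID-map of $R$-algebras $R\otimes R\to R_D$, namely $a\otimes b\mapsto a\,x(b)$. By (3) and $(R_D)^\theta=D$, this is the same as a $C$-algebra map $H\to D$. We write the latter as $h\mapsto h(x)$, so that
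$$h(x)=\sum a_i\,x(b_i)\qquad\text{for } h=\sum a_i\otimes b_i. \tag{4}$$

It remains to see that every such $x$ is bijective. By Lemma 1, its kernel is spanned over $R$ by elements of $D$. Since $x$ fixes $D$, the kernel is zero. Exchanging the two factors of $R\otimes R$ preserves $H$, so by (3) we can write any $r\otimes1$ as $\sum(1\otimes r_i)h_i$ with $r_i\in R$ and $h_i\in H$. Then $r=\sum x(r_i)\,h_i(x)$ lies in the image of $x$. So $x$ is surjective. ∎

The group $G\times G$ acts on $R\otimes R$ by ID-automorphisms, and therefore acts on $H$. This action is given by translations:
$$\big((g\otimes g')h\big)(x)=h(g^{-1}xg'). \tag{5}$$
Here $g,g'\in G(D)$, and $x$ ranges over the points of $G$ in all $D$-algebras. Indeed, by (4) the left side is $\sum g(a_i)\,xg'(b_i)=g\big(h(g^{-1}xg')\big)$, and $g$ fixes constants.

**Lemma 4.** *If $S\subseteq T\subseteq R$ and $T$ is ID-simple, then $R^{\operatorname{Gal}(R/T)}=T$.*

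*Proof.* The ring $R$ is a PV ring for $T\otimes M$ over $T$, because a solution ring for $T\otimes M$ over $T$ is also one for $M$ over $S$. So we may assume $T=S$.

Under (3), the element of $G(H)$ corresponding to $\mathrm{id}_H$ sends $r$ to $1\otimes r$. Thus $r\in R^G$ implies $1\otimes r=r\otimes1$, and so $1\otimes\bar r=0$ in $R\otimes(R/S)$. Since $R/S$ is flat, $S\otimes(R/S)\to R\otimes(R/S)$ is injective. Hence $r\in S$. The inclusion $S\subseteq R^G$ is clear. ∎

**Lemma 5.** *Suppose that $R$ is a solution ring for a finite ID-module $X$, and let $T_X\subseteq R$ be its PV ring. Then $\operatorname{Gal}(R/T_X)$ is the kernel of the representation $g\mapsto g\otimes1$ of $G$ on $(R\otimes X)^\theta$. In particular, it is a closed normal subgroup scheme.*

*Proof.* Use the notation of §3 for $X$. The $e_i$ form a $C$-basis of $(R\otimes X)^\theta$ and lie in $T_X\otimes X$. So if $g\in G(D)$ fixes $T_X$ pointwise, then $g\otimes1$ fixes every $e_i$.

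Conversely, suppose $g\otimes1$ fixes every $e_i$. Then $g$ fixes each $\langle f,e_i\rangle$. Applying $g\otimes1$ to the second equation in (1) shows that $g$ also fixes each $\langle e_i^*,m\rangle$. These elements generate $T_X$. ∎

## 5. Normal subgroups are stabilizers of functions

All stabilizers are meant as functors of $D$. The next lemma involves no differential algebra.

**Lemma 6.** *Let $G$ be an affine group scheme of finite type over a field $C$, acting on $C[G]$ by $(gh)(x)=h(xg)$. Every closed normal subgroup scheme $N$ is the common stabilizer of finitely many elements of $C[G]$.*

*Proof.* **Step 1: $N$ is the stabilizer of a line.** Let $I$ be the ideal of $N$. Choose a finite-dimensional subrepresentation $U\subseteq C[G]$ containing generators of $I$, and put $B=U\cap I$.

Elements of $N(D)$ preserve $U_D$ and $I_D$, hence $B_D$. Conversely, if $g\in G(D)$ preserves $B_D$, then $b(g)=(gb)(1)=0$ for all $b\in B$, so $g\in N(D)$. Put $d=\dim B$ and $L=\bigwedge^dB\subseteq\bigwedge^dU$. Since $B_D=\{u\in U_D:u\wedge L_D=0\}$, the line $L$ also has stabilizer $N$.

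**Step 2: we make $N$ act by commuting operators.** Let $V\subseteq\bigwedge^dU$ be the space of vectors fixed by all commutators of elements of $N(D)$, for all $D$. It contains $L$, because $N$ acts on $L$ by scalars.

The space $V$ is $G$-stable. To see this, take $v\in V$ and $g\in G(D)$, and write $gv=\sum v_i\otimes_C d_i$ with the $d_i\in D$ independent over $C$. Let $c$ be a commutator in $N(D')$, for any $C$-algebra $D'$. By normality, $g^{-1}cg$ is a commutator in $N(D'\otimes_CD)$, so $cgv=gv$. Comparing coefficients of the $d_i$ gives $cv_i=v_i$. Hence $v_i\in V$.

**Step 3: we find a rank-one operator commuting with $N$.** Write the action of $N$ on $V$ as
$$n\mapsto\sum_i\varphi_i(n)\,a_i,$$
where $a_i\in\operatorname{End}_C(V)$ and the $\varphi_i\in C[N]$ are linearly independent. By Step 2,
$$\sum_{i,j}\varphi_i(n)\varphi_j(n')\,(a_ia_j-a_ja_i)=0\qquad\text{for all $D$ and all }n,n'\in N(D).$$
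The functions $\varphi_i(n)\varphi_j(n')$ on $N\times N$ are linearly independent, so the $a_i$ commute. Similarly, each $a_i$ preserves $L$, and so acts on it by a scalar $\lambda_i\in C$.

Let $\mathfrak a$ be the ideal generated by the $a_i-\lambda_i$ in the commutative algebra generated by the $a_i$. Every element of $1+\mathfrak a$ acts as the identity on $L$, so none of them kills $V$. By Nakayama's lemma, $\mathfrak aV\ne V$. Choose a $C$-linear surjection $V/\mathfrak aV\to L$, and let $p$ be the composite
$$V\to V/\mathfrak aV\to L\subseteq V .$$
Then $a_ip=\lambda_ip=pa_i$, so $N$ commutes with $p$. Conversely, any $g\in G(D)$ commuting with $p$ preserves its image $L_D$, and so lies in $N(D)$.

Take as functions the matrix entries of $x\mapsto xpx^{-1}$. Right translation by $g$ fixes all of them exactly when $gpg^{-1}=p$, that is, when $g\in N(D)$. ∎

## 6. Proof of the correspondence (C)

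Let $T\subseteq R$ be a PV ring for a finite ID-module $X$. Then $R\otimes X=R\otimes_T(T\otimes X)$ is trivial, so $T=T_X$ by Proposition 3. By Lemma 5, $\operatorname{Gal}(R/T)$ is closed and normal. By Lemma 4, $R^{\operatorname{Gal}(R/T)}=T$.

It therefore suffices to show that every closed normal subgroup scheme $N\subseteq G$ has the form $\operatorname{Gal}(R/T_X)$.

**Construction of $X$.** Let $G$ act on $R\otimes R$ through the second factor. By Lemma 6 and (5), $N$ is the common stabilizer of finitely many elements of $H\subseteq R\otimes R$. They lie in $Y\otimes R$ for some finite ID-submodule $Y\subseteq R$.

Since $Y$ is projective, it is a direct summand of some $S$-module $S^q$. This gives a $G$-equivariant embedding $Y\otimes R\hookrightarrow R^q$. Taking components, we obtain finitely many elements of $R$ whose common stabilizer is $N$.

Let $X\subseteq R$ be the ID-submodule over $S$ that they generate. It lies in a finite ID-submodule of $R$, so it is finite. Its pointwise stabilizer is still $N$.

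By flatness of $R$, the module $R\otimes X$ is an ID-submodule of $R\otimes R$. By (3) and Lemma 1, it equals $R\otimes_CW$, where $W=(R\otimes X)^\theta\subseteq H$. So $R$ is a solution ring for $X$, and the PV ring $T_X\subseteq R$ is defined.

**The inclusion $\operatorname{Gal}(R/T_X)\subseteq N$.** Apply multiplication $\mu:R\otimes X\to R$ to the second equation in (1). For $m\in X$ we get
$$m=\sum_i\langle e_i^*,m\rangle\,\mu(e_i),\qquad\text{with }\mu(e_i)\in R^\theta=C.$$
Hence $X\subseteq T_X$. Any automorphism fixing $T_X$ pointwise therefore lies in $N$.

**The inclusion $N\subseteq\operatorname{Gal}(R/T_X)$.** Let $h\in W$. Since $N$ fixes $X$ pointwise, (5) shows that $h$ is invariant under right translation by $N$. For $n\in N(D)$, formula (5) and normality give
$$\big((n\otimes1)h\big)(x)=h(n^{-1}x)=h\big(x\cdot x^{-1}n^{-1}x\big)=h(x).$$
So $N$ acts trivially on $W$ through the first factor. By Lemma 5, $N\subseteq\operatorname{Gal}(R/T_X)$.

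Thus $N=\operatorname{Gal}(R/T_X)$, and Lemma 4 gives $R^N=T_X$. So $R^N$ is a PV ring over $S$, and $\operatorname{Gal}(R/R^N)=N$. ∎

**Remark.** The further characterization in [M1, Prop. 6.11] also follows: an intermediate ID-ring $T$ is a PV ring if and only if it is ID-simple and $G$-stable. For normal $N$, the ring $R^N$ is $G$-stable by the argument of Step 2 of Lemma 6. Conversely, the pointwise stabilizer $N$ of a $G$-stable $T$ is closed and normal. If $T$ is also ID-simple, then $T=R^N$ by Lemma 4, and this is a PV ring by (C).
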